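\documentclass[12pt]{article}
\usepackage{latexsym,amsmath}

\newcommand{\vspc}{\vspace{.15 in}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\numberwithin{equation}{section}

\begin{document}
\title{Shifted Lattice Theories and the Secrecy Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\sc Abstract:} We use the theta functions of \emph{shifted
lattices} to compare a unimodular lattice with $\Z^n$. As a result, the
secrecy function conjecture of Belfiore and Sol\'e is proved in every rank
for the lattices obtained from binary self-dual codes, and more generally for
those containing a sum of copies of $\Z$, $A_1$ and $A_2$ with finite index.
For arbitrary lattices we prove a sharp doubling inequality for shifts by
half periods.

\section{Introduction}

This paper is concerned with the way in which the theta function of a
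lattice depends on temperature. For a positive-definite unimodular lattice
$L$ of rank $n$ and for $y>0$, set
\begin{equation}\label{eq: secrecy}
\theta_L(y) = \sum_{x \in L} e^{-\pi y (x,x)}, \qquad
\Xi_L(y) = \frac{\theta_{\Z}(y)^n}{\theta_L(y)}.
\end{equation}
The quotient $\Xi_L$ is the \emph{secrecy function}. It was introduced by
Belfiore and Oggier \cite{BO} as a measure of the performance of $L$ on a
Gaussian wiretap channel. It is invariant under $y \mapsto 1/y$, and tends to
$1$ as $y \to \infty$.

\vspc
Three statements about $\Xi_L$ are expected to hold whenever
$L \not\cong \Z^n$:
\begin{eqnarray*}
&&(i) \ \Xi_L \ \mbox{attains its maximum at} \ y = 1; \\
&&(ii) \ \Xi_L(y) > 1 \ \mbox{for all} \ y; \\
&&(iii) \ \Xi_L \ \mbox{is strictly decreasing for} \ y \geq 1.
\end{eqnarray*}
The first is the conjecture of Belfiore and Sol\'e \cite{BS}. The second is
the unimodular case of a conjecture of Regev and Stephens-Davidowitz
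\cite{RS2}, according to which $\Z^n$ has the largest theta function among
integral lattices of rank $n$. The third implies both of the others
(cf. \cite{BL}).

\vspc
Ernvall-Hyt\"onen \cite{E} reduced (i) to an inequality for a polynomial
attached to $L$, and checked it for the known extremal even unimodular
lattices. Her method has since been applied to lattices of small rank
\cite{LO} and to some special families \cite{P}, \cite{PS}. The lattices
$L_C$ obtained from codes by Construction A have received particular
attention. For these, Bollauf, Lin and Ytrehus \cite{BLY} gave a criterion in
terms of the weight enumerator of $C$, and Bollauf and Lin \cite{BL} obtained
a result on average over $C$. As far as we know, it has remained open whether
(i) holds for every binary self-dual code. Kominers recently proved (ii) in
all ranks $n \leq 32$ \cite{K}.

\vspc
We settle the problem for code lattices. Call an integral lattice
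\emph{coded} if it has a sublattice of finite index which is an orthogonal
sum of copies of $\Z$, $A_1$ and $A_2$. We prove the following:
\begin{eqnarray*}
&&(1) \ \mbox{(i), (ii) and (iii) hold for every coded unimodular lattice} \\
&&\quad\ \ L \not\cong \Z^n, \ \mbox{with no restriction on the rank;} \\
&&(2) \ \mbox{the conjecture of Regev and Stephens-Davidowitz holds} \\
&&\quad\ \ \mbox{for every coded integral lattice.}
\end{eqnarray*}
In particular (1) applies to $L_C$ for every binary self-dual code $C$. We
do \emph{not} prove (i) for all unimodular lattices. Outside of the coded
case we obtain only the partial result in Theorem 6.2.

\vspc
The method uses theta functions of cosets, which also arise in work of Dong
and Mason \cite{DM}. They showed that
shifting the conformal vector of the lattice theory $V_L$ by a state $h$ of
weight one replaces its partition function by that of the coset $L-h$. We
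take for $h$ a fundamental weight of one of the summands $A_1$ or $A_2$, and
study the ratio of the shifted to the unshifted partition function. This
ratio controls the contribution of the summand to the derivative of $\log \Xi_L$,
and its value at $y=1$ is the same for all $L$. It remains to show that the
ratio falls off quickly enough as $y$ increases.

\vspc
The tools for this last step are not new. They are the subset expansion of
Fortuin and Kasteleyn \cite{FK} (for codes, see Greene \cite{Gre}), and the
inequality of Moore and Shannon \cite{MS} in its form for positively
associated measures (cf. \cite{Gri}, Chapter 2). The function to which we
apply them is an analog of the extrinsic information transfer function of
coding theory, whose threshold behavior was exploited in \cite{KKMPSU}.

\vspc
Section 2 recalls the partition functions of shifted theories, and Section 3
treats a shift along a single root sublattice. Section 4 contains the
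inequality for codes, and (1) and (2) are proved in Section 5. In the final
Section 6 we show that a discrete version of the inequality holds for all
lattices.

\section{Partition Functions of Shifted Theories}

All lattices are positive-definite, and the \emph{norm} of $x$ is $(x,x)$.
If $X$ is a lattice or a coset of one, define $\theta_X$ as in
(\ref{eq: secrecy}) and set
\begin{equation*}
E_X(y) = -\frac{1}{\pi}\frac{d}{dy}\log \theta_X(y).
\end{equation*}
This is the mean norm of $x \in X$ for the probability distribution
proportional to $e^{-\pi y(x,x)}$. All means over lattices refer to this
distribution. Clearly
\begin{equation}\label{eq: logder}
\frac{d}{dy}\log \Xi_L(y) = \pi\,(E_L(y) - nE_{\Z}(y)).
\end{equation}
If $L$ is integral of rank $n$, with dual lattice $L^o$, and
$h \in \R \otimes L$, then Poisson summation gives
\begin{equation}\label{eq: poisson}
\theta_{L-h}(1/y) = \frac{y^{n/2}}{|L^o/L|^{1/2}}
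\sum_{x \in L^o} e^{2\pi i (h,x)}e^{-\pi y (x,x)}.
\end{equation}

\vspc
Let $V_L = M(1) \otimes \mathbf{C}[L]$ be the vertex operator (super)algebra
of $L$, with conformal vector $\omega$. The \emph{shifted theory} $V_{L,h}$
of \cite{DM} has the same fields, and conformal vector
$\omega + h(-2)\mathbf{1}$. Its central charge is $c_h = n - 12(h,h)$, and a
state $u \otimes e^x$ with $u \in M(1)_N$ has weight
$N + \frac{1}{2}(x,x) - (h,x)$. Completing the square, we see that for
$q = e^{-2\pi y}$ its partition function is
\begin{equation*}
Z_{L,h}(y) = \mbox{Tr}\, q^{L_h(0) - c_h/24}
= \frac{\theta_{L-h}(y)}{\eta(q)^n}.
\end{equation*}
This is Proposition 3.2 of \cite{DM}, and the calculation does not depend on
the parity of $L$. Thus $\Xi_L = Z_{\Z^n,0}/Z_{L,0}$ compares $V_L$ with the
free fermion theory of the same central charge.

\vspc
\noindent
{\sc Definition:} The \emph{shift ratio} of $L$ at $h$ is
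\begin{equation*}
F_L(h,y) = \frac{Z_{L,h}(y)}{Z_{L,0}(y)} = \frac{\theta_{L-h}(y)}{\theta_L(y)}.
\end{equation*}
We use the right-hand expression to define $F_L$ for nonintegral lattices as
well. It is an even, $L$-periodic function of $h$.

\section{Shifts along a Root Sublattice}

In this Section $p$ is $2$ or $3$, $r = p-1$, $L$ is unimodular, and
$R \subseteq L$ is a sublattice isometric to $A_r$. Then $R^o/R$ has order
$p$, and is generated by a fundamental weight $\lambda$ of norm $r/p$. Set
\begin{equation*}
a = \theta_R, \qquad b = \theta_{R+\lambda}, \qquad t = b/a.
\end{equation*}
These functions depend only on $p$. Since $p \leq 3$, every nontrivial coset
of $R$ in $R^o$ is $\pm(R+\lambda)$, and so has theta function $b$.

\vspc
The determinant of $R$ is prime, so $R$ is primitive in $L$. Because $L$ is
unimodular, it projects orthogonally \emph{onto} $R^o$. Hence
\begin{equation}\label{eq: glue}
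L = \bigcup_{j \bmod p} (R + j\lambda) \times M_j,
\end{equation}
where $M_0 = L \cap R^{\perp}$, each $M_j$ is a coset of $M_0$, and
$M_{-j} = -M_j$. Set
\begin{equation*}
A = \theta_{M_0}, \qquad B = \theta_{M_1}, \qquad g = B/A.
\end{equation*}
It follows from (\ref{eq: glue}) that
\begin{equation}\label{eq: twothetas}
\theta_L = aA + rbB, \qquad \theta_{L-\lambda} = bA + aB + (r-1)bB.
\end{equation}
It is convenient to introduce the involution
\begin{equation*}
s^* = \frac{1-s}{1+rs},
\end{equation*}
whose unique positive fixed point is $t_0 = 1/(1+\sqrt{p})$.

\vspc
{\sc Proposition 3.1:} We have $0 < t < 1$, and
\begin{equation}\label{eq: product}
F_L(\lambda,y)^* = t(y)^*\,g(y)^*,
\end{equation}
\begin{equation}\label{eq: duality}
t(1/y) = t(y)^*, \qquad g(1/y) = g(y)^*.
\end{equation}
In particular, $t(1) = g(1) = t_0$.

\vspc
{\sc Proof:} By (\ref{eq: twothetas}),
\begin{equation*}
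F_L(\lambda,y) = \frac{t + g + (r-1)tg}{1 + rtg}.
\end{equation*}
Expanding $(t^*g^*)^*$ gives the same expression, which proves
(\ref{eq: product}).

\vspc
The character $x \mapsto e^{2\pi i(\lambda,x)}$ of $R^o/R$ is nontrivial, so
its values on the nontrivial cosets add up to $-1$. Applying
(\ref{eq: poisson}) to $R$, we find that $a(1/y)$ and $b(1/y)$ are the same
positive multiple of $a(y) + rb(y)$ and $a(y) - b(y)$ respectively. Therefore
$t<1$ and $t(1/y) = t(y)^*$.

\vspc
Applying (\ref{eq: poisson}) to $L$, with and without the shift, we obtain
in the same way
\begin{equation*}
F_L(\lambda,1/y) = \frac{aA - bB}{aA + rbB}(y) = (t(y)g(y))^*.
\end{equation*}
Comparison with (\ref{eq: product}) at $1/y$ shows that
$t(y)g(y) = t(y)\,g(1/y)^*$. This completes the proof of
(\ref{eq: duality}). $\Box$

\vspc
Thus $g$ carries the same information as the shift ratio, and neither of them
depends on $L$ when $y=1$. Next we relate $g$ to (\ref{eq: logder}). Let
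$E_{L,R}(y)$ be the mean norm of the projection of $x \in L$ to $R^o$. By
(\ref{eq: glue}) we have $E_{L,R}(y) = e(y,g(y))$, where
\begin{equation}\label{eq: energy}
e(y,s) = \frac{E_R(y) + rs\,t(y)E_{R+\lambda}(y)}{1 + rs\,t(y)}.
\end{equation}

\vspc
{\sc Lemma 3.2:} If $y \geq 1$ then $E_R(y) < 0.03$ and
$E_{R+\lambda}(y) \geq r/p$. Consequently $t$ is decreasing on $[1,\infty)$,
and for such $y$ the function $e(y,s)$ is increasing in $s \geq 0$.

\vspc
{\sc Proof:} Put $u = e^{-\pi y}$, so that $u < 0.044$. The lattice $A_2$ has
at most $6d(j) \leq 6j$ vectors of norm $2j$, where $d(j)$ is the number of
divisors of $j$ (\cite{CS}, Chapter 4). Since $R$ embeds in $A_2$ and
$\theta_R \geq 1$,
\begin{equation*}
E_R(y) \leq 12\sum_{j \geq 1} j^2u^{2j} = \frac{12u^2(1+u^2)}{(1-u^2)^3} < 0.03.
\end{equation*}
The second inequality holds because $r/p$ is the minimal norm in
$R+\lambda$. Hence $E_{R+\lambda} > E_R$. The remaining assertions follow from
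$t'/t = \pi(E_R - E_{R+\lambda})$ and (\ref{eq: energy}). $\Box$

\vspc
{\sc Proposition 3.3:} Suppose that $y \geq 1$ and $g(y) \leq t(y)$. Then
\begin{equation*}
E_{L,R}(y) \leq rE_{\Z}(y).
\end{equation*}

{\sc Proof:} Consider the standard embedding of $A_r$ in $\Z^p$, and let
$g_0$ be the corresponding function $g$. The coordinates of $x \in \Z^p$ are
independent and identically distributed, with mean zero. So the projection of
$x$ to any subspace of dimension $r$ has mean norm $rE_{\Z}$, and
\begin{equation*}
e(y,g_0(y)) = rE_{\Z}(y).
\end{equation*}
By Lemma 3.2 it is enough to show that $t(y) \leq g_0(y)$ for $y \geq 1$.

\vspc
If $p=2$ then the orthogonal complement of $A_1$ in $\Z^2$ is another copy of
$A_1$, and $g_0 = t$. Let $p=3$. Up to sign, $M_1$ then consists of the
vectors $\frac{k}{3}(1,1,1)$ with $k \equiv 1 \pmod 3$. Their norms are
$\frac{1}{3} + j$, where $j = (k^2-1)/3$ runs over distinct nonnegative
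integers including $0$. With $u$ as above it follows that
\begin{equation*}
E_{M_1}(y) \leq \frac{1}{3} + \sum_{j \geq 1} ju^j
= \frac{1}{3} + \frac{u}{(1-u)^2} < 0.39.
\end{equation*}
Therefore, for $y \geq 1$,
\begin{equation*}
\frac{1}{\pi}\frac{d}{dy}\log\frac{g_0}{t}
= E_{R+\lambda} - E_R - E_{M_1} + E_{M_0} > \frac{2}{3} - 0.03 - 0.39 > 0.
\end{equation*}
Since $g_0(1) = t(1)$ by Proposition 3.1, the result follows. $\Box$

\section{Thresholds of Linear Codes}

To apply Proposition 3.3 we need to know that $g$ decreases faster than $t$.
We deduce this from a property of arbitrary linear codes.

\vspc
Let $C \subseteq \F_p^m$ be a linear code, and fix a coordinate $i$. Assume
that some codeword is nonzero at $i$, but that the unit vector $e_i$ is not a
codeword. Write $|c|$ for the Hamming weight of $c$. For $0<s<1$, set
\begin{equation}\label{eq: G}
G_i(s) = \frac{\sum_{c \in C,\ c_i = 1}s^{|c|-1}}{\sum_{c \in C,\ c_i = 0}s^{|c|}}.
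\end{equation}

We will use the FKG inequality \cite{FKG} in the following form. Let $\mu$ be
a strictly positive probability measure on the subsets of a finite set, such
that
\begin{equation}\label{eq: fkg}
\mu(T \cup U)\mu(T \cap U) \geq \mu(T)\mu(U)
\end{equation}
for all $T, U$. Then any two functions which are nondecreasing with respect
to inclusion have nonnegative covariance.

\vspc
{\sc Theorem 4.1:} We have $0 < G_i(s) < 1$, and
\begin{equation}\label{eq: steep}
s(1-s)G_i'(s) \geq G_i(s)(1 - G_i(s)).
\end{equation}

{\sc Proof:} Let $J$ be the set of coordinates other than $i$. For
$T \subseteq J$, let $C_T$ be the space of codewords supported in $T$. Put
$\chi(T) = 1$ if there is a codeword $c$ supported in $T \cup \{i\}$ with
$c_i = 1$, and $\chi(T) = 0$ otherwise. When such words exist they form a
coset of $C_T$, so that their number is always $\chi(T)|C_T|$.

\vspc
For $S \subseteq J$, the binomial theorem gives
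\begin{equation*}
s^{|S|} = \sum_{S \subseteq T \subseteq J}s^{|T|}(1-s)^{|J|-|T|}.
\end{equation*}
Substitute this into the numerator and denominator of (\ref{eq: G}), taking
for $S$ the part of the support of $c$ which lies in $J$. We find that
$G_i(s)$ is the mean of $\chi$ for the probability measure
\begin{equation}\label{eq: measure}
\mu_s(T) \ \propto \ \left(\frac{s}{1-s}\right)^{|T|}|C_T|.
\end{equation}
Our assumptions say that $\chi(\emptyset) = 0$ and $\chi(J) = 1$. Hence
$0 < G_i < 1$.

\vspc
We have $C_T \cap C_U = C_{T \cap U}$ and $C_T + C_U \subseteq C_{T \cup U}$.
Therefore
\begin{equation*}
|C_T||C_U| = |C_T + C_U||C_T \cap C_U| \leq |C_{T \cup U}||C_{T \cap U}|,
\end{equation*}
and $\mu_s$ satisfies (\ref{eq: fkg}). The function $\chi$ is nondecreasing.
So is $|T| - \chi(T)$, since adjoining one element to $T$ raises $|T|$ by $1$
and $\chi$ by at most $1$. Differentiating (\ref{eq: measure}) and using the
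FKG inequality, we obtain
\begin{eqnarray*}
s(1-s)G_i'(s) &=& \mbox{Cov}(|T|, \chi) \\
&=& \mbox{Cov}(|T| - \chi, \chi) + \mbox{Var}(\chi) \\
&\geq& \mbox{Var}(\chi) \ = \ G_i(s)(1 - G_i(s)),
\end{eqnarray*}
as required. $\Box$

\vspc
{\sc Corollary 4.2:} If $G_i(s_0) = s_0$ for some $0<s_0<1$, then
$G_i(s) \leq s$ for $0 < s \leq s_0$.

\vspc
{\sc Proof:} By (\ref{eq: steep}), the function
$\log\frac{G_i(s)}{1-G_i(s)} - \log\frac{s}{1-s}$ is nondecreasing. It
vanishes at $s_0$. $\Box$

\section{The Secrecy Function of a Coded Lattice}

Let $L$ be a coded integral lattice. The copies of $\Z$ split off as an
orthogonal summand. What remains contains a sublattice
$A_1^{m_2} \oplus A_2^{m_3}$ of finite index, and the quotient is a subgroup
of $\F_2^{m_2} \oplus \F_3^{m_3}$. This subgroup is the direct sum of its two
Sylow subgroups. Thus
\begin{equation}\label{eq: split}
L = \Z^k \oplus L_2 \oplus L_3,
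\end{equation}
where $L_p$ is the inverse image in $(A_{p-1}^o)^{m_p}$ of a linear code
$C_p \subseteq \F_p^{m_p}$. Here we identify $j\lambda$ with $j \in \F_p$ in
each coordinate. Since $(\lambda,\lambda) \equiv -1/p \pmod{\Z}$, the
lattice defined by a code in this way is integral if, and only if, the code is
self-orthogonal. It is unimodular if, and only if, the code is self-dual.

\vspc
{\sc Theorem 5.1:} Let $L$ be a coded unimodular lattice of rank $n$ which is
not isometric to $\Z^n$. Then $\Xi_L$ is strictly increasing on $(0,1]$ and
strictly decreasing on $[1,\infty)$. In particular its maximum is attained at
$y=1$ and nowhere else, and $\Xi_L(y) > 1$ for all $y$.

\vspc
{\sc Proof:} We first show that
\begin{equation}\label{eq: goal}
E_L(y) \leq nE_{\Z}(y) \quad \mbox{for} \ y \geq 1.
\end{equation}
Both sides are additive over orthogonal sums. By (\ref{eq: split}) we may
assume that $L$ is defined by a self-dual code $C \subseteq \F_p^m$, so that
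$n = rm$. Let $R_1, \ldots, R_m$ be the copies of $A_r$, and let $g_i$ be the
function attached to $R_i \subseteq L$ in Section 3.

\vspc
The vector $e_i$ is not orthogonal to itself, so it lies neither in $C$ nor
in $C^{\perp}$. Hence the assumptions of Section 4 hold for every $i$. A
codeword $c$ with $c_i = 0$ contributes $a^{m-1}t^{|c|}$ to $\theta_{M_0}$,
and one with $c_i = 1$ contributes $a^{m-1}t^{|c|-1}$ to $\theta_{M_1}$.
Therefore
\begin{equation*}
g_i(y) = G_i(t(y)).
\end{equation*}
Taking $y=1$, we learn from Proposition 3.1 that $G_i(t_0) = t_0$. If
$y \geq 1$ then $t(y) \leq t_0$ by Lemma 3.2, whence $g_i(y) \leq t(y)$ by
Corollary 4.2. Now Proposition 3.3 yields
\begin{equation*}
E_L(y) = \sum_{i=1}^m E_{L,R_i}(y) \leq mrE_{\Z}(y),
\end{equation*}
which is (\ref{eq: goal}).

\vspc
We return to the lattice of the Theorem. By (\ref{eq: logder}) and
(\ref{eq: goal}), $\Xi_L$ is nonincreasing on $[1,\infty)$. It is real
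analytic, so it is either strictly decreasing there or identically equal to
its limit $1$. In the latter case $L$ has $2n$ vectors of norm $1$, and
$L \cong \Z^n$. This has been excluded. The remaining assertions follow from
$\Xi_L(1/y) = \Xi_L(y)$, which is a case of (\ref{eq: poisson}). $\Box$

\vspc
{\sc Theorem 5.2:} If $L$ is a coded integral lattice of rank $n$, then
$\theta_L(y) \leq \theta_{\Z}(y)^n$ for all $y>0$. Equality at a single
value of $y$ implies that $L \cong \Z^n$.

\vspc
{\sc Proof:} Over $\F_2$ or $\F_3$, a self-orthogonal code whose length is
divisible by $4$ is contained in a self-dual code. By (\ref{eq: split}), the
sum $L^4$ of four copies of $L$ therefore lies in a coded unimodular lattice
$L'$ of rank $4n$. Then
\begin{equation*}
\theta_L(y)^4 \leq \theta_{L'}(y) \leq \theta_{\Z}(y)^{4n}
\end{equation*}
by Theorem 5.1. If equality holds throughout then $L^4 = L' \cong \Z^{4n}$,
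so that $L$ has $2n$ vectors of norm $1$. $\Box$

\vspc
\noindent
{\sc Remark:} For binary codes the inequality of Theorem 5.2 can also be
obtained by applying the Schwarz inequality to an information set of a
self-dual code and its complement. That argument says nothing about the
position of the maximum of $\Xi_L$.

\vspc
\noindent
{\sc Example 1:} For a binary self-dual code $C$ of length $n$, Construction A
produces the unimodular lattice
\begin{equation*}
L_C = \{ x/\sqrt{2} \ | \ x \in \Z^n, \ x \bmod 2 \in C \}.
\end{equation*}
It contains $\sqrt{2}\,\Z^n = A_1^n$. So the conjecture of Belfiore and
Sol\'e holds for every $L_C$.

\vspc
\noindent
{\sc Example 2:} There are inclusions of finite index
\begin{equation*}
A_1^{2j} \subseteq D_{2j}, \quad A_2^3 \subseteq E_6, \quad
A_1^7 \subseteq E_7, \quad A_1^8 \subseteq E_8.
\end{equation*}
Hence Theorem 5.1 applies to a unimodular lattice whose root system has full
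rank and has components only of types $A_1$, $A_2$, $D_{2j}$, $E_6$, $E_7$
and $E_8$.

\vspc
\noindent
{\sc Example 3:} If $4|n$, the lattice $D_n^+$ is coded and unimodular. In
terms of the Jacobi theta constants,
\begin{equation*}
\Xi_{D_n^+}^{-1} = \frac{1}{2}\left(1 + (\vartheta_2/\vartheta_3)^n
+ (\vartheta_4/\vartheta_3)^n\right).
\end{equation*}
As $n \to \infty$, the secrecy function tends to the constant $2$
exponentially fast on compact sets. So there is almost no room in
(\ref{eq: goal}), even for indecomposable lattices.

\section{Arbitrary Lattices}

The expansion used in Theorem 4.1 is not available when $L$ is not coded. In
this Section we show that shift ratios nevertheless satisfy a sharp
inequality in which $y$ is doubled instead of being increased infinitesimally.
The first part of the proof, as far as (\ref{eq: rs}), is due to Regev and
Stephens-Davidowitz \cite{RS1}.

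\vspc
{\sc Theorem 6.1:} Let $M$ be any lattice, not necessarily integral. Let
$h \in \frac{1}{2}M$, and put $f(y) = F_M(h,y)$. Then $0 < f \leq 1$ and
\begin{equation}\label{eq: landen}
f(y)^2 \geq \frac{2f(2y)}{1 + f(2y)^2}.
\end{equation}
If $M$ has rank one, equality holds.

\vspc
{\sc Proof:} Let $x, z \in \R \otimes M$. Replacing a pair of vectors by
their half-sum and half-difference, we see that
\begin{equation}\label{eq: double}
\theta_{M+x}(y)\,\theta_{M+z}(y) = \sum_{c \in \frac{1}{2}M/M}
\theta_{M+c+(x+z)/2}(2y)\,\theta_{M+c+(x-z)/2}(2y).
\end{equation}
Apply the Schwarz inequality to the right-hand side, and evaluate the two
sums of squares by the case $z=0$ of (\ref{eq: double}). The result is
\begin{equation}\label{eq: rs}
F_M(x,y)^2F_M(z,y)^2 \leq F_M(x+z,y)F_M(x-z,y).
\end{equation}

Now put $w_c = \theta_{M+c}(2y)$ for $c \in \frac{1}{2}M/M$, and let
$s = f(2y)$. Since $c+h \equiv c-h \pmod M$, the inequality (\ref{eq: rs}) at
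$2y$ tells us that $w_{c+h} \geq sw_c$. Replacing $c$ by $c+h$, we also have
$w_c \geq sw_{c+h}$. Thus $s \leq 1$, and $w_{c+h}/w_c$ lies in $[s,1/s]$.
It follows that
\begin{equation*}
w_cw_{c+h} \geq \frac{s}{1+s^2}\,(w_c^2 + w_{c+h}^2).
\end{equation*}
Sum this over $c$. By (\ref{eq: double}), the left-hand side becomes
$\theta_{M+h}(y)^2$ and the right-hand side becomes
$\frac{2s}{1+s^2}\theta_M(y)^2$. This proves (\ref{eq: landen}). In rank one,
every ratio $w_{c+h}/w_c$ is $s$ or $1/s$, and there is equality. $\Box$

\vspc
The case of equality is Landen's transformation. We can now carry out part of
the argument of Section 5 for any root system of full rank.

\vspc
{\sc Theorem 6.2:} Let $L$ be a unimodular lattice whose vectors of norm $2$
span $\R \otimes L$. Then $\Xi_L'(y) \leq 0$ at each of the points
$y = 2^{j/2}$, $j \geq 1$.

\vspc
{\sc Proof:} Let $\alpha$ be a root, and use the notation of Section 3 with
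$R = \Z\alpha$. Then $g$ is the shift ratio of $M_0$ at a half period, while
$t$ is the shift ratio of $R$ at $\alpha/2$. The function
$\psi(s) = 2s/(1+s^2)$ is strictly increasing on $[0,1]$, and by Theorem 6.1
\begin{equation*}
\psi(g(2y)) \leq g(y)^2, \qquad \psi(t(2y)) = t(y)^2.
\end{equation*}
So $g(y) \leq t(y)$ implies $g(2y) \leq t(2y)$. We know that $g(1) = t(1)$.
Moreover, taking $y = 1/\sqrt{2}$ and using (\ref{eq: duality}), we see that
the strictly increasing function $\psi(s) - (s^*)^2$ is nonpositive at
$g(\sqrt{2})$ and zero at $t(\sqrt{2})$. Hence $g(\sqrt{2}) \leq t(\sqrt{2})$,
and $g \leq t$ at all of the points in question.

\vspc
Fix one of these points $y$, and let $Q(\xi)$ be the mean of $(x,\xi)^2$ over
$x \in L$. Proposition 3.3 says that $Q(\alpha) \leq (\alpha,\alpha)E_{\Z}(y)$
for every root $\alpha$. The quadratic form $Q$ is invariant under the Weyl
group, so it is a multiple of the norm on the span of each irreducible
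component of the root system. Taking the trace of $Q$ gives
$E_L(y) \leq nE_{\Z}(y)$, and the Theorem follows from (\ref{eq: logder}).
$\Box$

\vspc
Theorems 4.1 and 6.1 both say that a threshold is at least as sharp as the
simplest one, and it is natural to look for a common explanation. For
$h \in \frac{1}{2}M$ with $h \notin M$, define $\sigma(y) > 0$ by
$F_M(h,y) = F_{\Z}(\frac{1}{2},\sigma(y))$. Then Theorem 6.1 is the assertion
that $\sigma(2y) \geq 2\sigma(y)$. A positive answer to the following would
extend Theorem 5.1 to every unimodular lattice with a root system of full
rank.

\vspc
\noindent
{\sc Question:} Is $\sigma(y)/y$ a nondecreasing function of $y$, for every
lattice $M$ and every such half period $h$?

\end{document}
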